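\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A (Lipschitz Rigidity and the Sharp Exponent)}
\newtheorem*{theoremB}{Theorem B (Exact Universality)}
\newtheorem*{theoremC}{Theorem C (Geometry of the Attractor)}
\newtheorem*{theoremD}{Theorem D (A Second Invariant)}
\numberwithin{equation}{section}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Lipschitz rigidity and the sharp H\"older exponent]{Lipschitz rigidity and the sharp H\"older exponent for two-dimensional perturbations of critical commuting pairs}
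\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dissipative two-dimensional commuting pairs whose renormalizations converge to a periodic point of the renormalization of cubic critical circle maps. Gaidashev and Lilja showed that for two such pairs with average Jacobians $b>\tilde b$, the H\"older exponent of the conjugacy between the attractors is at most $\frac13+\frac23\ln b/\ln\tilde b$. We prove that this number is exactly the supremum of the H\"older exponents, that it is not attained when the partial quotients are large, and that the inverse conjugacy is Lipschitz. For $b=\tilde b$ the conjugacy is bi-Lipschitz, so the average Jacobian is a complete bi-Lipschitz invariant of the dynamics on the attractor. These results follow from a formula which gives the length of each dynamical piece, up to a bounded factor, as a universal polynomial in $b$ with non-negative coefficients.
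\end{abstract}

\maketitle

\section{Preliminaries}
\subsection{Introduction}

Two analytic circle homeomorphisms with one cubic critical point and the same irrational rotation number of bounded type are $C^{1+\alpha}$ conjugate \cite{dFdM2}. In this paper we determine how much of this rigidity remains when such maps are perturbed to dissipative diffeomorphisms of an annulus.

The setting is due to Gaidashev and Yampolsky \cite{GY}, and we use the version of Gaidashev and Lilja \cite{GL}. A map of the annulus is replaced by a commuting pair $Z=(A,B)$ of its iterates. For every irrational $\rho$ with a periodic continued fraction, an iterate $\cR$ of the renormalization operator has a fixed point $Z_*$ with rotation number $\rho$, which depends on one variable only. A commuting pair in the stable manifold of $Z_*$ has an attractor $\Sigma$. It is an arc, and the dynamics on it is topologically a rotation. The \emph{average Jacobian} of $Z$ is
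\[
b=\exp\int_\Sigma\ln\Jac Z\,d\mu_Z ,
\]
where $\mu_Z$ is the invariant probability measure. We write $\cW_\rho$ for the set of commuting pairs in the local stable manifold of $Z_*$ whose Jacobian is positive along $\Sigma$, as this definition requires. For $Z,\tilde Z\in\cW_\rho$ there is a unique conjugacy $\phi:\tilde\Sigma\to\Sigma$.

De Carvalho, Lyubich and Martens \cite{dCLM} discovered that the average Jacobian obstructs rigidity. They bounded from above the H\"older exponent of a conjugacy between the Cantor attractors of period-doubling H\'enon maps. Yang \cite{Y1} proved non-rigidity for the boundaries of golden-mean Siegel disks of H\'enon maps. For $\cW_\rho$, the main result of \cite{GL} (Theorem 6.1 there) states that if $b>\tilde b$, then no H\"older exponent of $\phi$ exceeds
\begin{equation}\label{kappa}
\kappa=\frac13+\frac23\,\frac{\ln b}{\ln\tilde b}.
\end{equation}

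These results are all negative. To our knowledge, none of the H\"older bounds has been shown to be sharp. They also say nothing when $b=\tilde b$. For period doubling, that case is the subject of \cite[Problem III]{LM} and of the Jacobian Rigidity Conjecture of \cite{GJM}. Our main result settles sharpness in $\cW_\rho$, and settles the case $b=\tilde b$ in the bi-Lipschitz category. The real number $\chi_\rho$ below depends only on $\rho$ and is defined in \eqref{chi}.

\begin{theoremA}
Let $Z,\tilde Z\in\cW_\rho$ have average Jacobians $b,\tilde b$. For $z,z'\in\tilde\Sigma$ write $\delta=|z-z'|$.
\begin{enumerate}
\item If $b\le\tilde b$, then $\phi:\tilde\Sigma\to\Sigma$ is Lipschitz.
\item If $b>\tilde b$, then there are $C>0$ and $\nu=\nu(\rho)$ such that for all $z\ne z'$
\[
|\phi(z)-\phi(z')|\le C\,\delta^{\kappa}\,(1+|\ln\delta|)^{\nu}.
\]
\item If $b>\tilde b$, then there are $c>0$ and pairs $z,z'$ with $\delta\to0$ such that
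\[
|\phi(z)-\phi(z')|\ge c\,\delta^{\kappa}\,|\ln\delta|^{2(1-\kappa)\chi_\rho}.
\]
\end{enumerate}
In particular, $\phi$ is bi-Lipschitz if and only if $b=\tilde b$, and for $b>\tilde b$ the supremum of its H\"older exponents equals $\kappa$.
\end{theoremA}

We have $\chi_\rho>0$ whenever the geometric mean of the partial quotients of $\rho$ exceeds a universal constant. For such $\rho$ the map $\phi$ is not $\kappa$-H\"older, so the logarithm in (2) cannot be removed in general.

The proof needs the Jacobians of the renormalizations $\cR^kZ=(A_k,B_k)$ up to a factor which tends to $1$ geometrically. Let $q$ be the return time corresponding to $B_k$. The universality theorem of \cite{GL} gives the size of $\Jac B_k$ as $b^{(1+\epsilon)q}$, with an error $\epsilon$ that is small but is not shown to decay with $k$. We remove this error.

\begin{theoremB}
For $Z\in\cW_\rho$ there is $\theta<1$ such that
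\[
B_k(x,y)=\begin{bmatrix}\xi_k(x)-b^{\,q}f(x)\,y\,(1+O(\theta^k))\\ x\end{bmatrix},
\]
where $\xi_k(x)$ is the first component of $B_k(x,0)$, and $f$ is a universal positive analytic function.
\end{theoremB}

The minus sign corresponds to a positive Jacobian. We also describe the attractor itself.

\begin{theoremC}
For $Z\in\cW_\rho$ the arc $\Sigma$ is rectifiable, and the length of each subarc is comparable to the distance between its endpoints. No subarc is a $C^1$ curve. For all $Z,\tilde Z\in\cW_\rho$, both $\phi$ and $\phi^{-1}$ are absolutely continuous with respect to arc length.
\end{theoremC}

Non-smoothness of the Siegel boundaries mentioned above was proved by Yampolsky and Yang \cite{YY}. Kong, Massetti and Wang \cite{KMW} construct dissipative standard maps with invariant graphs that are Lipschitz but not $C^1$. The bounded geometry in Theorem C contrasts with the period-doubling and Siegel cases, where unbounded geometry is typical \cite{HLM,Y2}.

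Finally, there is a further obstruction to upgrading Theorem A from bi-Lipschitz to smooth conjugacy. Call $Z$ \emph{conformally symplectic} if $A$ and $B$ multiply some smooth area form near $\Sigma$ by constants $b_1$ and $b_2$. Then $b$ is a weighted geometric mean of $b_1$ and $b_2$, with weights depending only on $\rho$.

\begin{theoremD}
Let $Z,\tilde Z\in\cW_\rho$ be conformally symplectic. If $\phi$ extends to a $C^{1,1}$ diffeomorphism between neighborhoods of the attractors, then $b_1=\tilde b_1$ and $b_2=\tilde b_2$.
\end{theoremD}

We do not decide whether $\phi$ extends to a $C^1$ diffeomorphism when $b=\tilde b$. Nor do we decide whether the exponent $\kappa$ is attained when $\chi_\rho\le0$.

The main step is Theorem \ref{length}: a dynamical piece $P$ has length comparable to $D_P(b)$, where the polynomial $D_P$ has non-negative coefficients and does not depend on $Z$. To prove it, we describe a chord of $\Sigma$ by the increments of one coordinate at two consecutive return times. In this description, passing from one renormalization level to the next is multiplication by a non-negative matrix, so no cancellation occurs. The use of one past and one future coordinate is borrowed from the implicit formalism of Palis and Yoccoz \cite{PY}, and the positivity is a form of the maximum principle familiar from twist maps. The distortion argument of Section \ref{sec:univ} and the choice of scale in the proof of Theorem A(3) follow \cite{dCLM,GL}.

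\subsection{Commuting pairs}

Fix $\rho=[r_0,r_1,\dots]$ periodic. Let $\zeta=(\eta,\xi)$ be the periodic point of one-dimensional renormalization with rotation number $\rho$; see \cite[\S1]{GY}. The maps $\eta$ and $\xi$ are analytic and increasing near
\[
I_1=[0,1]\quad\text{and}\quad I_2=[\eta(0),0]
\]
respectively, and $\xi(0)=1$. They commute near $0$, and each has a single critical point, a cubic one at $0$.

We also write $\zeta$ for the map of $I=I_1\cup I_2$ which equals $\eta$ on $I_1$ and $\xi$ on $I_2$. On a closed subinterval of $I_a$ we always use the continuous branch. An increasing homeomorphism $H$ conjugates $\zeta$ to an irrational exchange of two intervals \cite{Yoc}. Thus $\zeta$ is minimal and uniquely ergodic. Its invariant measure is singular \cite{GS}, so $H$ is not absolutely continuous.

Let $n$ be an even multiple of the period. There is $\lambda\in(0,1)$ such that the first return map to $\lambda I$ is $s\mapsto\lambda\zeta(s/\lambda)$. Let $q_{k,a}$ be the return time of $\lambda^kI_a$ to $\lambda^kI$, and put $q_k=\min_aq_{k,a}$. Then
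\[
(q_{k,1},q_{k,2})^T=S^k\one,\qquad \one=(1,1)^T,
\]
where $S$ is the product of the $n$ matrices $\left(\begin{smallmatrix}r_i&1\\1&0\end{smallmatrix}\right)$. The entry $S_{aa'}$ counts the visits of $\lambda I_a$ to $I_{a'}$ before its return. The eigenvalues of $S$ are $\vartheta^{-1}>1>\vartheta>0$, and $q_{k,a}\asymp\vartheta^{-k}$. Set
\begin{equation}\label{chi}
\chi_\rho=1-\frac{3\ln\lambda}{\ln\vartheta}.
\end{equation}
This does not depend on $n$. By the real bounds \cite{dFdM1}, \cite[Proposition 1.2]{GL}, adjacent intervals of the dynamical partitions of $\zeta$ are $C_0$-commensurable for a universal $C_0$. Hence $\lambda\ge C_0^{-n}$. Since $\vartheta^{-1}\ge r_0\cdots r_{n-1}$, we get $\chi_\rho>0$ as soon as $(r_0\cdots r_{n-1})^{1/n}>C_0^3$.

Constants implied by $O$, $\lesssim$ and $\asymp$ may depend on $\rho$, $Z$ and $\tilde Z$, but not on levels or intervals. The rates $\theta,\gamma<1$ may be increased finitely many times. We use $x$ and $y$ also for the coordinate functions.

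\subsection{Dynamical partitions}

The \emph{pieces of level $N$} are the intervals $\zeta^j(\lambda^NI_a)$ with $a=1,2$ and $0\le j<q_{N,a}$. They tile $I$ and refine the pieces of level $N-1$. Their endpoints lie on the forward orbit of $0$. By the real bounds, their lengths are $O(\gamma^N)$.

For $0\le i\le q_{1,a}$, let $\tau_k(a,i)$ be the sum of the numbers $q_{k,a'}$ over $0\le i'<i$, where $a'$ is determined by $\zeta^{i'}(\lambda I_a)\subset I_{a'}$. Thus $\tau_k(a,0)=0$, $\tau_k(a,q_{1,a})=q_{k+1,a}$, and each step in $i$ adds at least $q_k$.

A piece $P=\zeta^j(\lambda^NI_{a_N})$ determines \emph{digits} $0\le i_k<q_{1,a_{k+1}}$ and pieces $J_k\subset I_{a_k}$ of level $N-k$ by
\begin{equation}\label{code}
J_N=I_{a_N},\qquad J_k=\zeta^{i_k}(\lambda J_{k+1}),\qquad J_0=P.
\end{equation}
We have $P=\zeta^{j_k}(\lambda^kJ_k)$, where $j_k=\sum_{l<k}\tau_l(a_{l+1},i_l)<q_{k,a_k}$ and $j_N=j$.

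\section{Renormalization for dissipative two-dimensional pairs}

For $a=1,2$, the domain $\Gamma_a\subset\mathbb C^2$ is a product of two bounded real-symmetric topological disks, the first containing $I_a$ and the second containing $0$. Put $\Gamma=\Gamma_1\cup\Gamma_2$. The fixed point of $\cR$ has the form
\[
A_*(x,y)=(\eta(x),h(x)),\qquad B_*(x,y)=(\xi(x),x),
\]
with $h$ analytic. Write $Z_k=\cR^kZ=(A_k,B_k)=(Z_{k,1},Z_{k,2})$. For a word $w$ in the letters $1,2$, let $Z_k^w$ and $\zeta^w$ be the corresponding compositions.

We use only the following properties of a commuting pair in the local stable manifold. They are contained in \cite[\S\S2--3]{GL}, which builds on \cite{GY}; see in particular Theorems 2.3 and 3.4 of \cite{GL}. They also hold for $Z_*$, whose objects carry a star.

\begin{enumerate}[label=(R\arabic*)]
\item $Z_k$ is a commuting pair of real-symmetric holomorphic maps on $\Gamma_1,\Gamma_2$, and $y\circ B_k=x$. There are real-symmetric holomorphic changes of variables $L_k$ on $\Gamma$, with positive Jacobian at real points, such that
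\[
L_k\circ Z_{k+1,a}=Z_k^{t_a}\circ L_k .
\]
Uniformly, $Z_k=Z_*+O(\theta^k)$ and $L_k=L_*+O(\theta^k)$. Here $L_*(x,y)=(\ell(x),\lambda y)$ and $\ell(\xi(s))=\xi(\lambda s)$. The word $t_a$ is the itinerary of $\ell(I_a)$ until its return to $\ell(I)$. It is a cyclic permutation of the return itinerary of $\lambda I_a$.

\item Write $w\prec t_a$ if $w$ is a proper, possibly empty, initial segment of $t_a$, and let $a(w)$ be the next letter. The \emph{branch} $\psi^k_w=Z_k^w\circ L_k$ maps $\Gamma_a$ into a compact subset of $\Gamma_{a(w)}$ which does not depend on $k$.

\item There is a common proper initial segment $w_c$ of $t_1$ and $t_2$ such that $x\circ\psi^k_{w_c}=\lambda_kx$, where $\lambda_k=\lambda+O(\theta^k)$ is a positive constant.

\item There are topological embeddings $\pi_k:I\to\RR^2$ with $\pi_k(I_a)\subset\Gamma_a$ such that, on $I_a$,
\[
Z_{k,a}\circ\pi_k=\pi_k\circ\zeta,\qquad \psi^k_w\circ\pi_{k+1}=\pi_k\circ g_w\quad(w\prec t_a),
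\]
where $g_w=\zeta^w\circ\ell$. Also $g_{w_c}(s)=\lambda s$ and $x\circ\pi_*=\mathrm{id}$. The attractor of $Z$ is $\Sigma=\pi(I)$, where $\pi=\pi_0$.
\end{enumerate}

For one application of the operator of \cite{GL}, the two compositions in (R1) are $(BA^{r_0})^{r_1}A$ and $BA^{r_0}$. The change of variables is $L_k(x,y)=(X,\lambda_ky)$, where $X$ solves $x\circ A_k^{r_0}(X,\lambda_ky)=\lambda_kx$. This is (R3), with $w_c$ the word $A^{r_0}$. All four properties persist under composition, so we may replace $n$ by any multiple.

The conjugacy of Theorem A is $\phi=\pi\circ\tilde\pi^{-1}$. It is unique, since a self-conjugacy of $\zeta$ fixes $0$ and hence its dense orbit.

\begin{lem}\label{contract}
A composition of $m$ branches of levels $k,\dots,k+m-1$ has an image of diameter $O(\gamma^m)$. It differs from the corresponding starred composition by $O(\theta^k)$, uniformly in $m$. Moreover, $\pi_k=\pi_*+O(\theta^k)$.
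\end{lem}

\begin{proof}
By (R2), the branches are uniform strict contractions of the Carath\'eodory metrics of $\Gamma_1,\Gamma_2$ \cite{EH}. On compact sets these metrics are comparable to the Euclidean one. By (R1), $\psi^k_w=\psi^*_w+O(\theta^k)$, and these errors are summable. By (R4), $\pi_k(s)$ and $\pi_*(s)$ are limits of corresponding compositions.
\end{proof}

Since the critical point is cubic, $\ell(\xi(s))=\xi(\lambda s)$ gives $\ell(1)=1$ and $\ell'(1)=\lambda^3$. Let $v$ be the linearizing function of the contraction $\ell$, so that $v\circ\ell=\lambda^3v$ and $v'>0$ at real points. The analytic function $v\circ\xi$ is multiplied by $\lambda^3$ under $s\mapsto\lambda s$. We can therefore normalize $v$ so that
\begin{equation}\label{cube}
v(\xi(s))=s^3.
\end{equation}

\section{The average Jacobian}

Let $\cB$ be the Banach space of pairs $\varphi=(\varphi_1,\varphi_2)$ of bounded holomorphic functions on $\Gamma_1,\Gamma_2$, modulo pairs of constants. Define
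\[
(T_k\varphi)_a=\sum_{w\prec t_a}\varphi_{a(w)}\circ\psi^k_w .
\]
Let $\Lambda_k(\varphi)$ be the sum over $a$ of the increments of $\varphi_a\circ\pi_k$ across $I_a$. By (R2), Lemma \ref{contract} and the Cauchy estimates, $T_*$ is compact, and in norm
\begin{equation}\label{norms}
T_k=T_*+O(\theta^k),\qquad \Lambda_k=\Lambda_*+O(\theta^k).
\end{equation}
The intervals $g_w(I_a)$ tile $I_1$ and $I_2$, so $\Lambda_*\circ T_*=\Lambda_*$.

\begin{lem}\label{gap}
The spectral radius of $T_*$ on $\ker\Lambda_*$ is less than $1$.
\end{lem}

\begin{proof}
By compactness it suffices to show that $\varphi=0$ in $\cB$ whenever $T_*\varphi=\mu\varphi$, $|\mu|\ge1$ and $\Lambda_*(\varphi)=0$.

A composition of starred branches does not depend on $y$ unless all its factors equal $L_*$. Hence $\mu^m\partial_y\varphi_a=\lambda^m(\partial_y\varphi_1)\circ L_*^m$, which tends to $0$. So $\varphi$ depends on $x$ only.

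Let $u=\varphi_a'$ on $I_a$. Then $\int_Iu=\Lambda_*(\varphi)=0$, and for $s\in I_a$
\begin{equation}\label{PF}
\mu^mu(s)=\sum_g u(g(s))\,g'(s).
\end{equation}
Here $g$ runs over the maps $\zeta^j\circ\ell^m$, $0\le j<q_{m,a}$. These maps are increasing, and their images for $a=1,2$ tile $I$. Taking absolute values and integrating gives $|\mu|^m\int|u|\le\int|u|$. Thus equality holds almost everywhere in the triangle inequality for \eqref{PF}.

Suppose $u\not\equiv0$. Since $\int u=0$, there are two open intervals on which $u$ does not vanish and has disjoint ranges of arguments. For large $m$, minimality shows that each of them contains one of the intervals $g(I_1)$. Then the triangle inequality is strict almost everywhere on $I_1$, a contradiction. Hence $u=0$, and $\varphi_1,\varphi_2$ are constant.
\end{proof}

There are $q_{k,a}$ compositions $\Psi=\psi^0_{w_0}\circ\dots\circ\psi^{k-1}_{w_{k-1}}$ which are defined on $\Gamma_a$ according to (R2). For large $k$ their images lie in a small complex neighborhood of $\Sigma$, where the Jacobian has positive real part. We may therefore define
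\[
\varphi_{k,a}=\sum_\Psi\,(\ln\Jac Z_{0,a(w_0)})\circ\Psi\qquad\text{on }\Gamma_a .
\]
On $\pi_k(I_a)$ this is a Birkhoff sum of $\ln\Jac Z$ of length $q_{k,a}$.

\begin{prop}\label{birkhoff}
Uniformly on $\Gamma_a$, we have $\varphi_{k,a}=q_{k,a}\ln b+O(\theta^k)$.
\end{prop}

This is a geometric version of the improved Denjoy--Koksma inequality, which was proved without a rate for multicritical circle maps in \cite{dFGN}.

\begin{proof}
Put $\varphi^k=(\varphi_{k,1},\varphi_{k,2})$, so that $\varphi^{k+1}=T_k\varphi^k$. The increments in $\Lambda_k(\varphi^k)$ add up to the increments of $\ln\Jac Z\circ\pi$ across $I_1$ and $I_2$. With $z=\pi(0)$, commutativity gives
\[
\Lambda_k(\varphi^k)=\ln\frac{\Jac A(Bz)\,\Jac B(z)}{\Jac B(Az)\,\Jac A(z)}=0 .
\]
By \eqref{norms}, $\varphi^k$ is within $O(\theta^k)\|\varphi^k\|$ of $\ker\Lambda_*$. Choose $m$ such that $T_*^m$ has norm at most $1/4$ on this kernel. Then
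\[
\|\varphi^{k+m}\|\le\bigl(\tfrac14+O(\theta^k)\bigr)\|\varphi^k\|,
\]
so $\varphi^k\to0$ geometrically in $\cB$.

Thus $\varphi^k=\mathbf c_k+O(\theta^k)$ for constant vectors $\mathbf c_k$, and $\mathbf c_{k+1}=S\mathbf c_k+O(\theta^k)$. In an eigenbasis of $S$, the contracting component of $\mathbf c_k$ decays geometrically. The expanding component is a constant times $\vartheta^{-k}$, up to $O(\theta^k)$. Hence $\mathbf c_k=c\,S^k\one+O(\theta^k)$ for some $c$. Unique ergodicity gives $c=\ln b$.
\end{proof}

\section{Universality}\label{sec:univ}

\begin{thm}\label{jac}
Uniformly on compact sets of real points $z=(x,y)\in\Gamma_a$ with $Z_{*,a}(z)\in\Gamma$,
\[
\Jac Z_{k,a}(z)=b^{\,q_{k,a}}\,\frac{v'(x)}{v'(x\circ Z_{*,a}(z))}\,(1+O(\theta^k)).
\]
In particular, $b<1$.
\end{thm}

\begin{proof}
Let $\Phi_k=L_0\circ\dots\circ L_{k-1}$ and $z'=Z_{k,a}(z)$. By (R1), $\Phi_k\circ Z_{k,a}$ is $\Phi_k$ followed by $q_{k,a}$ iterates of $Z$. The successive points of this orbit are the points $\Psi(z)$. Therefore
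\begin{equation}\label{chain}
\Jac Z_{k,a}(z)=\frac{\Jac\Phi_k(z)}{\Jac\Phi_k(z')}\,\prod_\Psi\Jac Z_{0,a(w_0)}(\Psi(z)).
\end{equation}
The product is $b^{q_{k,a}}(1+O(\theta^k))$ by Proposition \ref{birkhoff}.

The quotient is the product over $l<k$ of $\Jac L_l(z_l)/\Jac L_l(z_l')$, where $z_l$ and $z_l'$ are the images of $z$ and $z'$ under $L_{l+1}\circ\dots\circ L_{k-1}$. We apply Lemma \ref{contract}. For $l<k/2$ we have $|z_l-z_l'|=O(\gamma^{k-l})$, so these factors contribute $1+O(\gamma^{k/2})$. For $l\ge k/2$ we may replace all maps by $L_*$, with a total relative error $O(\theta^{k/2})$. With $m=\lfloor k/2\rfloor$ and $x'=x(z')$, this leaves
\[
\frac{(\ell^m)'(x)}{(\ell^m)'(x')}=\frac{v'(x)}{v'(x')}\cdot\frac{v'(\ell^mx')}{v'(\ell^mx)}=\frac{v'(x)}{v'(x')}\,(1+O(\gamma^m)).
\]
Finally, $z'=Z_{*,a}(z)+O(\theta^k)$, which proves the formula. Since $\Jac Z_{k,a}\to0$, we have $b<1$.
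\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\partial_y(x\circ B_k)=-\Jac B_k$. Integrating Theorem \ref{jac} in $y$ gives the formula with $q=q_{k,2}$ and $f=v'/(v'\circ\xi)$. It is uniform for $x\in I_2$ and $y$ in compact real subsets of the domain.
\end{proof}

Formula \eqref{chain} holds for every $k$. It shows that every $Z_k$ has positive Jacobian along its attractor.

\section{Geometry of the attractor}

\subsection{Return maps near the critical value}

From now on we take $n$ so large, depending only on $\rho$, that the following hold.
\begin{itemize}
\item The arc $\pi_*(\lambda I)$ lies in a ball about $\pi_*(0)$ on which $A_k\circ B_k$ and $B_k\circ A_k$ are defined, and hence equal, for all large $k$.
\item The rectangle $\xi(\lambda I)\times\lambda I$ lies in $\Gamma_1$.
\item The return itinerary of each $\lambda I_a$ begins with two different letters.
\item Each of $I_1,I_2$ contains an interval $\zeta^i(\lambda I_1)$ with $0<i<q_{1,1}-1$.
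\end{itemize}

Put $Y_k=x\circ\pi_k$, and let $\Delta_k(J)$ be the increment of $Y_k$ across an interval $J$. We do not yet know its sign. By (R3), (R4) and Lemma \ref{contract},
\begin{equation}\label{Y}
Y_k(\lambda s)=\lambda_kY_{k+1}(s),\qquad Y_k(s)=s+O(\theta^k).
\end{equation}

Let $\cN(x,y)=(\lambda^{-3}v(x),\lambda^{-1}y)$, and for large $k$ define
\[
\sigma_k(s)=\cN\circ B_{k-1}\circ\pi_{k-1}(\lambda s),\qquad s\in I.
\]
By \eqref{cube} and \eqref{Y},
\begin{equation}\label{sigma}
\sigma_k(s)=(s^3,s)+O(\theta^k),\qquad y\circ\sigma_k=(\lambda_{k-1}/\lambda)\,Y_k .
\end{equation}
By commutativity, the composition along the return itinerary of $\lambda I_a$ can be written as $Z_{k-1}^{u_a}\circ A_{k-1}\circ B_{k-1}$ for a word $u_a$. Set
\[
R_{k,a}=\cN\circ B_{k-1}\circ Z_{k-1}^{u_a}\circ A_{k-1}\circ\cN^{-1}.
\]
Then $R_{k,a}\circ\sigma_k=\sigma_k\circ\zeta$ on $I_a$.

Since $A_*$ does not depend on $y$, the maps $R_{k,a}$ are defined for large $k$ on a fixed neighborhood of the rectangle $\{s^3:s\in I_a\}\times I$. They converge there in $C^1$, at rate $O(\theta^k)$, to
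\begin{equation}\label{Rstar}
(x,y)\mapsto(f_a(x)^3,f_a(x)),\qquad\text{where } f_a(s^3)=\zeta(s)\text{ for }s\in I_a .
\end{equation}
The function $f_a$ is analytic, and $f_a'>0$ because the critical point is cubic. Apply Theorem \ref{jac} to each letter of $R_{k,a}$. The factors $v'$ telescope and then cancel against $\cN$ and $\cN^{-1}$, so
\begin{equation}\label{JR}
\Jac R_{k,a}=b^{\,q_{k,a}}(1+O(\theta^k)).
\end{equation}

\subsection{A positive recursion}

Fix $a$ and put $r=q_{1,a}$. For $t\in I_a$ let $s_i=\zeta^i(\lambda t)$, $0\le i\le r$, so that $s_r=\lambda\zeta(t)$. For $0<i<r$ we have $s_i\ne0$. Hence, by \eqref{Rstar}, each $s_i$ with $i\ge1$ is an analytic function of $s_0^3$ with positive derivative. Define
\[
\alpha_i^-(t)=\lambda\,\frac{d(s_0^3)}{d(s_i^3)}\quad(0\le i<r),\qquad
\alpha_i^+(t)=\lambda\,\frac{ds_i}{ds_r}\quad(0<i\le r),
\]
and put $\alpha_r^-=\alpha_0^+=0$. Apart from these last two, they are positive analytic functions on $I_a$. They depend only on $\zeta$.

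\begin{lem}\label{transfer}
For all large $k$, every interval $J\subset I_a$, every $t\in J$ and $0\le i\le r$,
\[
\Delta_k(\zeta^i(\lambda J))=e^{\epsilon^-}\alpha_i^-(t)\,b^{\,\tau_k(a,i)}\,\Delta_{k+1}(J)+e^{\epsilon^+}\alpha_i^+(t)\,\Delta_{k+1}(\zeta J),
\]
where $\epsilon^\pm=O(\theta^k+|J|)$.
\end{lem}

\begin{proof}
For $i=0$ and $i=r$ this is \eqref{Y}. Let $0<i<r$. Let $F_i$ be the composition of the maps $R_{k,a'}$ along the first $i$ steps of the orbit of $\lambda I_a$, and put $y_i=y\circ F_i$ and $y_0=y$. These maps, and also $F_r$, are defined on a fixed rectangle $Q$ slightly larger than $\{s^3:s\in\lambda I_a\}\times\lambda I_a$. For $i\ge1$ the function $y_i$ is $O(\theta^k)$-close in $C^1$ to $s_i$, regarded as a function of $x=s_0^3$.

In particular, $(y_0,y_r)$ is a system of coordinates on $Q$. Its range contains a fixed neighborhood of $\lambda I_a\times\lambda\zeta(I_a)$. Write
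\[
dy_i=G^-dy_0+G^+dy_r .
\]
Taking the wedge product with $dy_0$ gives
\[
G^+=\frac{\partial_xy_i}{\partial_xy_r}=\frac{ds_i}{ds_r}\,(1+O(\theta^k)).
\]
To compute $G^-$, write $y_r=p\circ F_i$, where $p$ is the second component of the composition of the remaining $r-i$ maps. Then $dy_i\wedge dy_r=F_i^*(dy\wedge dp)$, so
\[
G^-=\frac{dy_i\wedge dy_r}{dy_0\wedge dy_r}=\Jac F_i\cdot\frac{(\partial_xp)\circ F_i}{\partial_xy_r}.
\]
The two partial derivatives are $O(\theta^k)$-close to the positive functions $ds_r/d(s_i^3)$ and $ds_r/d(s_0^3)$. By \eqref{JR},
\[
G^-=b^{\,\tau_k(a,i)}\,\frac{d(s_0^3)}{d(s_i^3)}\,(1+O(\theta^k)).
\]

Join the endpoints of $\sigma_k(\lambda J)$ by a straight segment in the coordinates $(y_0,y_r)$. By \eqref{sigma}, this segment stays in $Q$, and $x=(\lambda t)^3+O(\theta^k+|J|)$ on it. Integrate $dy_i$ along the segment. Up to the common factor $\lambda_{k-1}/\lambda$, the increments of $y_i$, $y_0$ and $y_r$ are $\Delta_k(\zeta^i(\lambda J))$, $\lambda_k\Delta_{k+1}(J)$ and $\lambda_k\Delta_{k+1}(\zeta J)$. The lemma follows.
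\end{proof}

\subsection{Lengths of pieces}

Let $P$ be a piece of level $N$, with the data \eqref{code}. Choose any base point $t_N\in J_N$, and put $t_k=\zeta^{i_k}(\lambda t_{k+1})\in J_k$. With $a=a_{k+1}$, $i=i_k$, $t=t_{k+1}$ and a variable $\beta\in[0,1]$, define
\[
M_k(\beta)=\begin{pmatrix}
\alpha_i^-(t)\,\beta^{\tau_k(a,i)}&\alpha_i^+(t)\\[2pt]
\alpha_{i+1}^-(t)\,\beta^{\tau_k(a,i+1)}&\alpha_{i+1}^+(t)
\end{pmatrix},
\qquad
D_P(\beta)=\one^TM_0(\beta)\cdots M_{N-1}(\beta)\,\one ,
\]
where $\beta^0=1$. The polynomial $D_P$ has non-negative coefficients and does not depend on $Z$. The row sums of $M_k(\beta)$ are bounded above and below by positive constants depending only on $\rho$.

Let $\mm(J)$ denote the length of the arc $\pi(J)$.

\begin{thm}\label{length}
For every interval $[s,s']\subset I$ we have $\mm([s,s'])\asymp|\pi(s)-\pi(s')|$. For every piece $P$ and every choice of base point,
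\[
\mm(P)\asymp D_P(b).
\]
\end{thm}

\begin{proof}
Put $\mathbf d_k=(\Delta_k(J_k),\Delta_k(\zeta J_k))^T$, and fix a large $k_0$. By Lemma \ref{transfer}, for $k_0\le k<N$ we have $\mathbf d_k=\hat M_k\mathbf d_{k+1}$. The entries of $\hat M_k$ are those of $M_k(b)$, multiplied by factors $\exp O(\theta^k+\gamma^{N-k})$. By \eqref{Y}, both entries of $\mathbf d_N$ are positive and comparable to $1$. All terms are non-negative and the errors are summable. Hence, entry by entry,
\begin{equation}\label{product}
\mathbf d_k\asymp M_k(b)\cdots M_{N-1}(b)\,\one,\qquad k_0\le k\le N .
\end{equation}
Every piece occurs as some $J_k$. So $\Delta_k$ is positive on all pieces, and $Y_k$ is strictly increasing for $k\ge k_0$.

By \eqref{Rstar}, the functions $(y,\,y\circ R_{k,a})$ are coordinates near $\sigma_k(I_a)$. In these coordinates
\begin{equation}\label{monotone}
\sigma_k(s)=(\lambda_{k-1}/\lambda)\,\bigl(Y_k(s),\,Y_k(\zeta s)\bigr),
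\end{equation}
and both components are increasing. Therefore, for each interval $J\subset I_a$, the chord and the length of $\sigma_k(J)$ are both comparable to $\Delta_k(J)+\Delta_k(\zeta J)$.

The arc $\sigma_k(I_a)$ is the image of $\pi_{k-1}(\lambda I_a)$ under $\cN\circ B_{k-1}$. For $j<q_{k,a}$, the arc $\pi(\zeta^j(\lambda^kI_a))$ is the image of the same arc under $\psi^0_{w_c}\circ\dots\circ\psi^{k-2}_{w_c}$, followed by $j$ iterates of $Z$. Both maps are injective on this compact arc and have non-zero Jacobian along it, so they are bi-Lipschitz on it.

Take $k=k_0$. We conclude that chord and length are comparable inside each of the finitely many pieces of level $k_0$. We also conclude that $\mm(P)\asymp\one^T\mathbf d_{k_0}$ for $N\ge k_0$. For $k<k_0$, the column sums of $M_k(b)$ are bounded above and below by positive constants. Thus \eqref{product} gives $\mm(P)\asymp D_P(b)$. There are only finitely many pieces with $N<k_0$.

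It remains to compare chord and length near a common endpoint $e$ of two pieces of level $k_0$. Either $e=0$, or $e$ lies on the forward orbit of $\eta(\xi(0))$. The point $\eta^{-1}(0)$ is interior to a piece, so the comparison holds near $\pi(\eta^{-1}(0))$. The local diffeomorphism $A$ carries it to a neighborhood of $\pi(0)$ in $\Sigma$. By commutativity, $A\circ B\circ\pi=\pi\circ\eta\circ\xi$ on a two-sided neighborhood of $0$, and this carries it to $\pi(\eta(\xi(0)))$. The rest of the orbit avoids $0$ and $\partial I$, so single branches of $Z$ carry it to $\pi(e)$. Compactness and injectivity of $\pi$ now give the comparison on all of $I$.
\end{proof}

Suppose $P'\subset P$ are pieces of consecutive levels. Using the same base point for both, and the bound on row sums, we get
\begin{equation}\label{child}
\mm(P')\asymp\mm(P).
\end{equation}

\begin{lem}\label{expand}
There is $K=K(\rho)>1$ such that $D_P(0)\asymp|P|$ and
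\[
D_P=D_P(0)+\sum_{k<N}E_k,
\]
where $E_k$ is a polynomial with non-negative coefficients, divisible by $\beta^{q_k}$, and
\[
E_k(1)\le K^{k+1}|J_{k+1}|,\qquad E_k(1)\le K^{k+1}D_P(0)^{1/3}.
\]
\end{lem}

\begin{proof}
For $i\ge1$, the mean value theorem gives $|\zeta^i(\lambda J)|=e^{O(|J|)}\alpha_i^+(t)\,|\zeta J|$, while $|\lambda J|=\alpha_0^-|J|$. As in \eqref{product}, it follows that
\[
\mathbf e_k:=M_k(0)\cdots M_{N-1}(0)\,\one\asymp(|J_k|,\,|\zeta J_k|)^T,\qquad 0\le k\le N,
\]
with constants depending only on $\rho$. In particular $D_P(0)\asymp|P|$. The expansion is the telescoping sum with
\[
E_k(\beta)=\one^TM_0(\beta)\cdots M_{k-1}(\beta)\,\bigl(M_k(\beta)-M_k(0)\bigr)\,\mathbf e_{k+1}.
\]
Each non-zero entry of $M_k(\beta)-M_k(0)$ is a positive monomial of degree at least $q_k$. The entries of $M_l(1)$ are bounded, which gives the first inequality.

The lower right entries of the matrices $M_l(0)$ are bounded below by some $c>0$, and the critical point is cubic. Hence
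\[
D_P(0)\gtrsim c^{k+1}|\zeta J_{k+1}|\gtrsim c^{k+1}|J_{k+1}|^3 .
\]
This gives the second inequality after increasing $K$.
\end{proof}

We will also need the products with zero digits. Suppose that $i_l=0$ for $k\le l<k+m=N$, so that $a_l=a$ is constant in this range. Take $t_N=0$. Since $\alpha_1^+(0)=\lambda^3$, for these $l$ we have
\[
M_l(\beta)=\begin{pmatrix}\lambda&0\\ \alpha_1^-(0)\,\beta^{q_{l,a}}&\lambda^3\end{pmatrix}.
\]
Consequently, with a non-negative error term,
\begin{equation}\label{zeros}
M_k(\beta)\cdots M_{k+m-1}(\beta)\,\one=\bigl(\lambda^m,\ \lambda^{3m}+O(\beta^{q_{k,a}}\lambda^m)\bigr)^T .
\end{equation}

\subsection{Non-smoothness}

\begin{prop}\label{secants}
For every piece $P$, the arc $\pi(P)$ contains a point at which its secant lines have two distinct limits.
\end{prop}

\begin{proof}
By the proof of Theorem \ref{length}, it suffices to find such a point on the curve \eqref{monotone} over $I_a$, for each $a$ and all large $k$. Let $\varrho_l$ be the ratio of the second entry of $\mathbf d_l$ to the first. Then $\varrho_k$ is the slope of the chord over $J_k$.

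Starting from $a_k=a$, choose an infinite sequence of types $a_{l+1}$ and digits $i_l$, $l\ge k$, with $0<i_l<q_{1,a_{l+1}}-1$. This is possible by our choice of $n$. For such a digit all four entries of $M_l(b)$ are positive. Put $\tau=\tau_l(a_{l+1},i_l)$ and $\tau'=\tau+q_{l,a_l}$. Then $\tau\ge q_l$ and $q_{l+1,a_{l+1}}\ge\tau'+q_l$. By Lemma \ref{transfer}, there is $C\ge1$ independent of $k$ such that
\begin{equation}\label{slope}
C^{-1}\,\frac{b^{\tau'}+\varrho_{l+1}}{b^{\tau}+\varrho_{l+1}}\le\varrho_l\le C\,\frac{b^{\tau'}+\varrho_{l+1}}{b^{\tau}+\varrho_{l+1}} .
\end{equation}

We compare two families of pieces. In the first, we stop the sequence at level $N$. Then $\varrho_N\asymp1$. In the second, we follow the sequence up to level $N$ and append a long string of zero digits. Then $\varrho_N\lesssim b^{q_{N,a_N}}$ by \eqref{product} and \eqref{zeros}. Increase $C$ so that $\varrho_N\ge1/(2C)$ in the first case and $\varrho_N\le2Cb^{q_{N,a_N}}$ in the second. Now take $k$ so large that $4C^2b^{q_k}<1$.

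If $\varrho_{l+1}\ge1/(2C)$, then $\varrho_{l+1}\ge b^\tau$, and \eqref{slope} gives $\varrho_l\ge1/(2C)$. If $\varrho_{l+1}\le2Cb^{q_{l+1,a_{l+1}}}$, then $\varrho_{l+1}\le b^{\tau'}$, and \eqref{slope} gives $\varrho_l\le2Cb^{q_{l,a_l}}$. Thus $\varrho_k\ge1/(2C)$ in the first family, while $\varrho_k\le2Cb^{q_k}<1/(2C)$ in the second. As $N\to\infty$, both families shrink to the same point.
\end{proof}

\begin{proof}[Proof of Theorem C]
The statements about $\Sigma$ follow from Theorem \ref{length} and Proposition \ref{secants}. For the last statement, we show that the measure $\mm$ is equivalent to Lebesgue measure on $I$. By Lemma \ref{expand}, $\mm(P)\gtrsim|P|$ for every piece.

Let $\nu_k$ be the sum of the push-forwards of Lebesgue measure on $I_a$ under the maps $s\mapsto\zeta^j(\lambda^ks)$, over $a=1,2$ and $j<q_{k,a}$. This measure is absolutely continuous and has mass $O(q_k)$. For a piece $P$ of level at least $k$ we have $\nu_k(P)=|J_k|$. By Lemma \ref{expand},
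\[
\mm(P)\lesssim|P|+\sum_{k\ge0}K^{k+1}b^{q_k}\,\nu_{k+1}(P).
\]
The right side defines a finite absolutely continuous measure. The pieces generate the Borel sets, so $\mm$ is absolutely continuous as well.
\end{proof}

\section{Lipschitz rigidity and the sharp exponent}

By Theorem \ref{length}, the distances $|z-z'|$ and $|\phi(z)-\phi(z')|$ are comparable to $\tilde\mm(J)$ and $\mm(J)$, where $J\subset I$ is the corresponding parameter interval. It therefore suffices to compare these two non-atomic measures.

\begin{proof}[Proof of Theorem A(1)]
If $b\le\tilde b$, then for every piece
\[
\mm(P)\asymp D_P(b)\le D_P(\tilde b)\asymp\tilde\mm(P).
\]
By additivity, $\mm(J)\lesssim\tilde\mm(J)$ for every interval $J$.
\end{proof}

For the remaining two parts put $p=\ln b/\ln\tilde b\in(0,1)$. Then
\[
b=\tilde b^{\,p},\qquad \kappa=p+\tfrac13(1-p),\qquad 1-p=\tfrac32(1-\kappa).
\]

\begin{proof}[Proof of Theorem A(2)]
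First let $P$ be a piece, and put $d=D_P(\tilde b)$. The coefficients of $E_k$ are non-negative, so H\"older's inequality and Lemma \ref{expand} give
\[
E_k(b)\le E_k(\tilde b)^p\,E_k(1)^{1-p}\le d^{\,p}\bigl(K^{k+1}d^{1/3}\bigr)^{1-p}\le K^{k+1}d^{\,\kappa}.
\]
We also have $E_k(b)\le b^{q_k}E_k(1)\lesssim K^{k+1}b^{q_k}$.

Let $k_1\ge0$ be the least integer with $b^{q_{k_1}/2}\le d$. Use the first bound for $k<k_1$ and the second for $k\ge k_1$. This yields
\[
D_P(b)\lesssim d+K^{k_1}d^{\,\kappa}+d\sum_{k\ge0}K^{k+1}b^{q_k/2}\lesssim K^{k_1}d^{\,\kappa},
\]
since $d$ is bounded and the series converges. By the choice of $k_1$, we have $\vartheta^{-k_1}\lesssim1+|\ln d|$. Put $\nu=\ln K/\ln(1/\vartheta)$ and $\Omega(d)=d^\kappa(1+|\ln d|)^\nu$. We have shown that
\[
\mm(P)\lesssim\Omega(\tilde\mm(P)).
\]

Now let $J$ be any interval. Consider the first level at which an endpoint of a piece lies in the interior of $J$. The endpoints of this level cut $J$ into a bounded number of intervals $J'$. Each $J'$ lies in a piece with which it shares an endpoint. Let $P$ be the smallest piece containing $J'$ and sharing this endpoint. Let $P'\subset P$ be the piece of the next level at the same endpoint. Then $P'\subset J'\subset P$, and by \eqref{child}
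\[
\tilde\mm(P)\asymp\tilde\mm(P')\le\tilde\mm(J).
\]
On bounded ranges, $\Omega$ is increasing up to a constant factor. Hence $\mm(J')\le\mm(P)\lesssim\Omega(\tilde\mm(J))$. Summing over $J'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A(3)]
Let $k$ be large and put $q=q_{k,1}$. The pieces $\zeta^j(\lambda^kI_1)$ with $q/4\le j\le q/2$ have disjoint interiors, and $\tilde\Sigma$ has finite length. So we can fix such a $j$ for which
\begin{equation}\label{small}
\tilde\mm\bigl(\zeta^j(\lambda^kI_1)\bigr)\lesssim1/q\asymp\vartheta^k .
\end{equation}
Consider the pieces $P_m=\zeta^j(\lambda^{k+m}I_1)$, $m\ge0$, with base point $t_{k+m}=0$. Their first $k$ matrices do not depend on $m$, and their remaining digits are zero. Put
\[
(U_l,V_l)=\one^TM_0\cdots M_{l-1},\qquad (U,V)=(U_k,V_k).
\]
These are polynomials in $\beta$ with non-negative coefficients.

The polynomial $U_{l+1}$ is a combination of $U_l\beta^{\tau}$ and $V_l\beta^{\tau+q_{l,a_l}}$, where $\tau=j_{l+1}-j_l$. Since $j_l<q_{l,a_l}$, induction shows that $\beta^{j_l}$ divides $U_l$. Thus $\beta^j$ divides $U$, and
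\begin{equation}\label{Uratio}
U(b)\ge(b/\tilde b)^j\,U(\tilde b).
\end{equation}
Keeping only the diagonal entries of the matrices gives
\[
U\ge\beta^j\prod_{l<k}\alpha^-_{i_l}(t_{l+1}),\qquad V\ge\prod_{l<k}\alpha^+_{i_l+1}(t_{l+1}).
\]
The definition of $\alpha^\pm$ and \eqref{Rstar} give
\[
\alpha^-_{i_l}(t_{l+1})\,\alpha^+_{i_l+1}(t_{l+1})=\lambda^4\,\frac{f'_{a_l}(t_l^3)}{f'_{a_{l+1}}(t_{l+1}^3)},
\]
and the product of these expressions telescopes. Since the coefficients of the matrices are bounded above, and the non-zero ones are bounded below, we obtain
\begin{equation}\label{UV}
U=e^{O(k)}\beta^j,\qquad V=e^{O(k)},\qquad UV\gtrsim\lambda^{4k}\beta^j .
\end{equation}

For $\beta\in\{b,\tilde b\}$ and large $k$, the condition $j\le q/2$ implies $V\beta^q\le U$. Then \eqref{zeros} gives
\[
D_{P_m}(\beta)\asymp U\lambda^m+V\lambda^{3m}.
\]
Write $\tilde U=U(\tilde b)$ and $\tilde V=V(\tilde b)$. By \eqref{small}, $\tilde V\lesssim\vartheta^k$. Since $j\ge q/4$, \eqref{UV} gives $\tilde U<\tilde V$. So we can choose $m\ge0$ with $\lambda^{2m}\asymp\tilde U/\tilde V$. Then
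\[
\delta:=\tilde\mm(P_m)\asymp\tilde U\lambda^m\asymp(\tilde U\tilde V)^{3/2}\,\tilde V^{-2}\gtrsim(\lambda^3/\vartheta)^{2k}\,\tilde b^{\,3j/2}.
\]
By \eqref{UV} we also have $\delta=e^{O(k)}\tilde b^{\,3j/2}$. Hence $|\ln\delta|\asymp j\asymp\vartheta^{-k}$, and $(\lambda^3/\vartheta)^k\asymp|\ln\delta|^{\chi_\rho}$ by \eqref{chi}. Therefore
\[
\tilde b^{\,3j/2}\lesssim\delta\,|\ln\delta|^{-2\chi_\rho}.
\]
Finally, \eqref{Uratio} gives
\[
\mm(P_m)\gtrsim U(b)\lambda^m\gtrsim(b/\tilde b)^j\,\delta=\bigl(\tilde b^{\,3j/2}\bigr)^{\kappa-1}\delta\gtrsim\delta^\kappa\,|\ln\delta|^{2(1-\kappa)\chi_\rho}.
\]
As $k\to\infty$ we have $\delta\to0$, and the endpoints of $\tilde\pi(P_m)$ are the required pairs of points.
\end{proof}

\section{A second invariant}

\begin{proof}[Proof of Theorem D]
Let $\Phi$ be the extension of $\phi$. The maps $\Phi\circ\tilde Z_{0,a}$ and $Z_{0,a}\circ\Phi$ agree on $\tilde\pi(I_a)$, so their derivatives agree on every limit of secant directions. By Proposition \ref{secants}, the derivatives coincide on a dense subset of $\tilde\pi(I_a)$. By continuity they coincide on all of it.

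Let $W(s)$ be the logarithm of the absolute value of the Jacobian of $\Phi$ at $\tilde\pi(s)$, computed with respect to the two area forms. The chain rule gives
\[
W\circ\zeta-W=\ln b_a-\ln\tilde b_a\qquad\text{on }I_a .
\]
The linearizing map $H$ also has $H\circ\zeta-H$ constant on each $I_a$, and these constants are non-zero. Both step functions have zero mean for the invariant measure, so the first is $c$ times the second for some $c$. The continuous function $W-cH$ is then invariant, and hence constant.

Since $\Phi$ is $C^{1,1}$ and $\tilde\mm$ is absolutely continuous, $W$ is absolutely continuous. As $H$ is not, we have $c=0$. Thus $b_a=\tilde b_a$ for $a=1,2$.
\end{proof}

Conformally symplectic pairs arise from annulus maps with constant Jacobian $J$. A renormalization of such a map has $(b_1,b_2)=(J^{q'},J^{q})$, where $q$ and $q'$ are consecutive closest return times. The ratio $q'/q$ determines the depth of the renormalization. Suppose two such maps, renormalized to different depths, give pairs in $\cW_\rho$ with the same average Jacobian. By Theorems A and D, their attractors are then bi-Lipschitz conjugate but not $C^{1,1}$ conjugate. We do not prove here that a given family contains such parameters.

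\end{document}
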